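\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\free}{\mathrm{free}}

\title{Counterexamples to the birational Torelli problem\\
which satisfy infinitesimal Torelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

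\begin{abstract}
For every $n\ge 3$ and every $0<\kappa<n$, we construct arbitrarily many
simply connected minimal $n$-folds of Kodaira dimension $\kappa$, with
$h^q(\mc O)=0$ for $0<q<n$, which are derived equivalent and pairwise
non-birational. They satisfy infinitesimal Torelli, and yet parallel
transport identifies their integral Hodge structures in all degrees.
We also give arbitrarily large counterexamples to the birational Torelli
problem among $3$-folds whose Iitaka fibrations have no multiple fibers.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

Two smooth complex projective varieties are \emph{derived equivalent}, or
\emph{Fourier--Mukai partners}, when their bounded derived categories of
coherent sheaves are equivalent. The \emph{birational Torelli problem} asks
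whether two deformation equivalent minimal varieties with Hodge isometric
middle cohomology are birational. Fourier--Mukai partners are a natural
place to look for counterexamples.

For each $N$, Uehara \cite[Theorem 1.2]{Ue12} found $N$ pairwise
non-birational minimal $3$-folds with $\kappa=1$ and
$h^1(\mc O)=h^2(\mc O)=0$ which are derived equivalent, deformation
equivalent, and have Hodge isometric $H^3$. Pairs of Calabi--Yau $3$-folds
with these properties, now with $\kappa=0$, were then found by
Ottem--Rennemo \cite{OR18} and Borisov--C\u{a}ld\u{a}raru--Perry
\cite{BCP20}. See \cite{Ra22} for Hodge isometric pairs in higher dimensions.

Uehara points out that his $3$-folds have multiple fibers, and that for
elliptic surfaces multiple fibers produce positive dimensional fibers of the
period map \cite{Ch80}. The same thing does happen for his general
$3$-folds (Remark \ref{rem:uehara}), so for them the Torelli problem already
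fails locally. We say that an $n$-fold $X$ satisfies
\emph{infinitesimal Torelli} if the differential of the period map of
$H^n(X)$ is injective on $H^1(X,T_X)$. For all the varieties in our theorems,
its first component
\begin{equation}\label{eq:IT}
H^1(X,T_X)\longrightarrow
\Hom\bigl(H^0(X,\omega_X),H^1(X,T_X\otimes\omega_X)\bigr)
\end{equation}
is already injective.

\paragraph{Minimal $n$-folds and parallel transport.}
For irreducible symplectic manifolds, a Hodge isometry of $H^2$ implies
birationality as soon as it is induced by parallel transport \cite{Ve13}.
The possibility of such a corrected Torelli theorem for Calabi--Yau $3$-folds
is raised in \cite[\S 1.3]{OR18}. We show that in every intermediate Kodaira
dimension the birational class is not determined, with an ambiguity as large
as we please, even if we impose this correction, infinitesimal Torelli and
derived equivalence at the same time.

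\begin{thm}\label{thm:main}
Fix integers $n\ge 3$ and $1\le\kappa\le n-1$. There is a lattice $\Lambda$
with a Hodge structure of weight $n$ such that, for every $N>0$, there is a
smooth projective family of $n$-folds $\mc X\to\DD$ over the unit disc having
fibers $X_1,\ldots,X_N$ with the following properties.
\begin{enumerate}
\item Each $X_i$ is simply connected and minimal, $\kappa(X_i)=\kappa$, and
$h^q(\mc O_{X_i})=0$ for $0<q<n$.
\item The $X_i$ are mutually derived equivalent.
\item The $X_i$ are pairwise non-birational.
\item Each $X_i$ satisfies infinitesimal Torelli.
\item The parallel transport $H^*(X_i,\Z)\to H^*(X_j,\Z)$ in $\mc X$ is an
isomorphism of Hodge structures in every degree.
\item Each $H^n(X_i,\Z)_{\free}$, with its intersection form, is Hodge
isometric to $\Lambda$.
\end{enumerate}
Moreover, every sufficiently small deformation of $X_1$ belongs to an
$N$-tuple of fibers of such a family satisfying \textup{(i)--(v)}.
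\end{thm}

The isomorphisms in (v) automatically preserve the cup product, the Chern
classes and an ample class. The last assertion says that the generic Torelli
problem fails as well. Since $\Lambda$ does not depend on $N$, we also obtain
infinitely many pairwise non-birational $n$-folds with (i), (iv) and (vi),
although we do not claim that all of these are deformation equivalent.

The value $\kappa=n$ cannot be included, because derived equivalent varieties
of general type are birational \cite{Ka02}. The only other value possible for
a minimal variety is $\kappa=0$, and our method does not settle that case.

\paragraph{$3$-folds without multiple fibers.}
The varieties in Theorem \ref{thm:main} are double covers of $S\times Z$,
where $S$ is a rational elliptic surface with a multiple fiber. Our second
result shows that multiple fibers of the Iitaka fibration are not needed for
the phenomenon of \cite{Ue12}.

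\begin{thm}\label{thm:nomult}
For every $N>0$ there are simply connected smooth minimal $3$-folds
$X_1,\ldots,X_N$ with $\kappa=2$ and $h^1(\mc O)=h^2(\mc O)=0$ such that:
\begin{enumerate}
\item the Iitaka fibration of each $X_i$ is a flat morphism onto a smooth
rational surface, and all its fibers are reduced and irreducible;
\item each $X_i$ satisfies infinitesimal Torelli;
\item the $X_i$ are mutually derived equivalent and deformation equivalent,
and the lattices $H^3(X_i,\Z)_{\free}$ are mutually Hodge isometric;
\item the $X_i$ are pairwise non-birational.
\end{enumerate}
\end{thm}

Here we do not know whether the isometries come from parallel transport.

\paragraph{Construction of this article.}
The idea of transporting the Fourier--Mukai partners of a rational elliptic
surface to higher dimensions by a fiber product is Uehara's, and we recall
what we need about these surfaces in \S\ref{sec:surfaces}. Our fiber products
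are taken over the orbifold $\PP(1,m)$ instead of $\PP^1$. This ties the
multiple fiber to the second factor, so that the periods detect its position.
Theorem \ref{thm:main} is proved in \S\ref{sec:nfolds} and
Theorem \ref{thm:nomult} in \S\ref{sec:3folds}.

\paragraph{Notations and conventions.}
We work over $\C$. Elliptic surfaces are relatively minimal, and a variety is
\emph{minimal} if its canonical divisor is nef. The set of critical values of
a morphism $\pi$ is $\Delta(\pi)$, and $\eta$ is the generic point of $\PP^1$.
We often omit pull-backs of line bundles from the notation. Families are
complex analytic, and a family is \emph{projective} if it is proper and
carries a line bundle which is ample on every fiber. The superscripts $\pm$
denote the eigenspaces of a covering involution.

%=======================================================================
\section{Rational elliptic surfaces}\label{sec:surfaces}
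%=======================================================================

\subsection{Local invariants and Fourier--Mukai partners}\label{sub:facts}

Let $\pi_0\colon B\to\PP^1$ be a rational elliptic surface with a section and
with twelve fibers of type $\mathrm I_1$, lying over $a_1,\ldots,a_{12}$.
Take $s\notin\Delta(\pi_0)$. The group of local invariants at $s$ is naturally
the torsion subgroup of the elliptic curve $B_s$. Let $\xi\in B_s$ have order
$m>1$. We use the following known facts; see \cite[\S 2]{Ue12} and
\cite[Chapter I]{FM94}.

\begin{itemize}
\item[(a)] Up to isomorphism over $\PP^1$, there is a unique elliptic surface
$\pi\colon S=S_{s,\xi}\to\PP^1$ with Jacobian $B$ whose local invariant is
$\xi$ at $s$ and zero elsewhere. It is rational. Its singular fibers are
twelve fibers of type $\mathrm I_1$ over the $a_i$, and a multiple fiber $mE$
over $s$ with $E$ smooth. Every rational elliptic surface with singular fibers
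of these types arises in this way from its Jacobian. We have
$\omega_S=\mc O_S(-E)$, and $\mc N:=\mc O_E(E)$ has order $m$.
\item[(b)] If $(k,m)=1$, then $S_{s,k\xi}$ is the relative moduli space
$J^k(S_{s,\xi})$. By \cite{Br98}, there is a coherent sheaf on
$S_{s,\xi}\times_{\PP^1}S_{s,k\xi}$ whose extension by zero is the kernel of
an equivalence $D^b(S_{s,\xi})\to D^b(S_{s,k\xi})$.
\item[(c)] An isomorphism of surfaces $S_{s,\xi}\cong S_{s,\xi'}$ induces an
automorphism of $B$ which preserves the zero section and $B_s$, and which
sends $\xi$ to $\xi'$.
\end{itemize}
An elliptic curve has at most six automorphisms fixing the origin. So by (c),
\begin{equation}\label{eq:six}
\text{the surfaces $S_{s,k\xi}$, $k\in(\Z/m\Z)^*$, form at least
$\varphi(m)/6$ isomorphism classes,}
\end{equation}
where $\varphi$ is the Euler function. Let $u\in H^0(S,\mc O(E))$ be the
section defining $E$.

\begin{lem}\label{lem:halphen}
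\begin{enumerate}
\item $S$ is the blow-up of $\PP^2$ at nine distinct points, and
$H^0(S,T_S)=0$.
\item A class $h\in H^2(S,\Z)$ is ample if and only if $h^2>0$, $h\cdot K_S<0$,
and $h\cdot e>0$ for every $e\in H^2(S,\Z)$ with $e^2=e\cdot K_S=-1$.
\item For $0<j<m$, we have $H^0(\mc O_S(jE))=\C u^j$ and
$H^0(\mc O_S(-jE))=H^1(\mc O_S(-jE))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibers of $\pi$ are irreducible and $K_S=-E$, so every irreducible curve
of negative square is a $(-1)$-curve. As $K_S^2=0$, the surface $S$ is the
blow-up of nine distinct points of $\PP^2$, no three of them collinear. This
gives (i). The classes $e$ in (ii) are effective by Riemann--Roch, so the
conditions are necessary. They are sufficient by the Hodge index theorem and
Nakai's criterion. For (iii), note that $\mc N^j$ has no cohomology when
$m\nmid j$, and use induction on $j$, starting from $\mc O_S$ and from
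$\mc O_S(-E)=\omega_S$ respectively.
\end{proof}

The next lemma will recover $S$ from the birational class of a fiber product.

\begin{lem}\label{lem:cancel}
Let $S=S_{s,\xi}$, $S'=S_{s,\xi'}$ and $\delta\in\Aut\PP^1$. Let $Y_\eta$ be a
smooth projective geometrically connected variety over $\C(\PP^1)$ with
$\Hom(\Alb Y_\eta,\delta^*B_\eta)=0$. If $S_\eta\times Y_\eta$ and
$\delta^*(S'_\eta\times Y_\eta)$ are birational over $\C(\PP^1)$, then
$S\cong S'$.
\end{lem}

\begin{proof}
The induced rational map $S_\eta\times Y_\eta\dashrightarrow\delta^*S'_\eta$
is a morphism, since the target is a torsor under $\delta^*B_\eta$. The
associated homomorphism $B_\eta\times\Alb Y_\eta\to\delta^*B_\eta$ kills the
second factor. Hence the morphism factors through a morphism
$S_\eta\to\delta^*S'_\eta$. This has degree one, because the function field of
$\delta^*S'_\eta$ is algebraically closed in that of
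$\delta^*(S'_\eta\times Y_\eta)$. We conclude by the uniqueness of relatively
minimal models.
\end{proof}

\subsection{Moving the multiple fiber}\label{sub:family}

Choose an affine coordinate $t$ on $\PP^1$ such that the $a_i$ and $s$ are
finite. Let $U\ni s$ be the complement in $\C$ of a finite set containing the
$a_i$. Let $\DD\to U$, $\tau\mapsto s(\tau)$, be the universal cover, with
$s(0)=s$. Write $\xi=\lambda/m$ with $\lambda\in H_1(B_s,\Z)$ primitive, and
extend $\lambda$ by parallel transport over $\DD$. We obtain points
$\xi(\tau)\in B_{s(\tau)}$ of order $m$.

Recall the logarithmic transformation. Near $t=s(\tau)$, write $B_t$ as a
quotient of the $z$-plane and regard $\lambda$ as a period $\lambda(t)$. Pull
$B$ back by $t=s(\tau)+v^m$, divide by the free action generated by
$(v,z)\mapsto(e^{2\pi i/m}v,\,z+\lambda(t)/m)$, and glue the quotient to
$B\setminus B_{s(\tau)}$ by
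$$
(v,z)\mapsto\Bigl(s(\tau)+v^m,\ z-\frac{\lambda(t)}{2\pi i}\log v\Bigr).
$$
With the appropriate sign convention for local invariants, the result is
$S_\tau:=S_{s(\tau),\xi(\tau)}$. These formulas are holomorphic in $\tau$.
Applying them in a neighborhood of the graph $\{t=s(\tau)\}$ in
$\PP^1\times\DD$, we get a smooth proper family $\mc S\to\DD$ with a morphism
to $\PP^1$ and with fibers $S_\tau$. It comes with biholomorphic maps
\begin{equation}\label{eq:glue}
S_\tau\setminus E\cong B\setminus B_{s(\tau)}
\end{equation}
over $\PP^1$, which depend holomorphically on $\tau$. They are not algebraic.

The family is projective. Indeed $H^2(\mc S,\mc O)=0$, so an ample class on
one fiber is the restriction of the class of a line bundle on $\mc S$. By
Lemma \ref{lem:halphen}(ii), this bundle is ample on all fibers.

Let $\gamma_i\in\pi_1(U,s)$ be a simple loop around $a_i$, and let $\Pi$ be
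the normal subgroup generated by $\gamma_1^2,\ldots,\gamma_{12}^2$.

\begin{lem}\label{lem:orbit}
If $m$ is even and $(k,m)=1$, there is a point $\tau_k$ in the $\Pi$-orbit of
$0\in\DD$ with $\xi(\tau_k)=\pm k\xi$.
\end{lem}

\begin{proof}
The monodromy $\pi_1(U,s)\to\SL(H_1(B_s,\Z))$ is surjective
\cite[Chapter II]{FM94}, and $\gamma_i$ acts by a primitive transvection. In a
basis beginning with $\lambda$, the image of $\Pi$ therefore contains
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Together with
$-1$, these generate the principal congruence subgroup of level $2$. As $k$ is
odd, that subgroup contains every lift of
$\operatorname{diag}(k,k^{-1})\in\SL_2(\Z/m\Z)$ to $\SL_2(\Z)$.
\end{proof}

%=======================================================================
\section{Smooth minimal $n$-folds with $0<\kappa(X)<n$}\label{sec:nfolds}
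%=======================================================================

\subsection{Fourier--Mukai transforms and fiber products over an orbifold}

Let $\mc P\cong\PP(1,m)$ be the $m$-th root stack of $\PP^1$ at $s$. To lift a
morphism $g\colon V\to\PP^1$ to $\mc P$ is to give a line bundle on $V$ with a
section, and an identification of their $m$-th powers with the pull-backs of
$\mc O(s)$ and its canonical section. Thus $(\mc O(E),u)$ defines a flat
morphism $S\to\mc P$. It is smooth over the orbifold point, and
$\mc O_{\mc P}(1)$ pulls back to $\mc O(E)$.

The following lemma is an orbifold version of \cite[Lemma 3.2]{Ue12}. Its
proof is modeled on the lifting of equivalences to canonical covers in
\cite{BM98}.

\begin{lem}\label{lem:product}
Let $S=S_{s,\xi}$ and $S'=S_{s,k\xi}$ with $(k,m)=1$. Let $V$ be a smooth
projective variety, and let $\mc Y\to\mc P\times V$ be a finite representable
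morphism with $\mc Y$ flat over $\mc P$. If $X=S\times_{\mc P}\mc Y$ and
$X'=S'\times_{\mc P}\mc Y$ are smooth and connected, then they are derived
equivalent.
\end{lem}

\begin{proof}
The morphisms $\nu\colon X\to S\times V$ and $\nu'\colon X'\to S'\times V$ are
finite, so $X$ and $X'$ are projective. All functors below are derived.

\emph{Step 1.}
Let $P$ be the sheaf in \S\ref{sub:facts}(b). We show that it is the direct
image of a coherent sheaf $P_0$ on $\Gamma_0:=S\times_{\mc P}S'$. On
$S\times_{\PP^1}S'$ there is a canonical isomorphism
$\epsilon\colon\mc O(mE)\to\mc O(mE')$, which sends $u^m$ to $u'^m$. The
scheme $\Gamma_0$ is finite over $S\times_{\PP^1}S'$ and parametrizes the
isomorphisms $w\colon\mc O(E)\to\mc O(E')$ with $w^m=\epsilon$ and $wu=u'$. In
local trivializations,
$$
\Gamma_0=\Spec\mc O_{S\times_{\PP^1}S'}[w]/(w^m-\epsilon,\ wu-u').
$$
Equivalences commute with Serre functors, so the uniqueness of kernels gives
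$P\otimes\omega_S\cong P\otimes\omega_{S'}$. Hence there is an isomorphism
$\phi\colon P(E)\to P(E')$. Convolution with $P$ is an equivalence, so
$$
\Hom(P,P(jE))=H^0(S,\mc O(jE)),\qquad \Hom(P,P(jE'))=H^0(S',\mc O(jE'))
$$
for all $j$. Thus $\phi u$ and $u'$ are non-zero elements of the line
$\Hom(P,P(E'))$, and we rescale $\phi$ so that $\phi u=u'$. Since
$\Hom(P,P)=\C$, we have $\phi^m=c\,\epsilon$ for a scalar $c$. From
$\phi^mu^m=u'^m\ne0$ we get $c=1$. Letting $w$ act by $\phi$ defines $P_0$.

\emph{Step 2.}
Put $\Gamma=\Gamma_0\times_{\mc P}\mc Y$ and consider the diagram
$$
\begin{array}{ccccc}
X&\longleftarrow&\Gamma&\longrightarrow&X'\\
{\scriptstyle\nu}\downarrow&&\downarrow&&\downarrow{\scriptstyle\nu'}\\
S\times V&\longleftarrow&\Gamma_0\times V&\longrightarrow&S'\times V.
\end{array}
$$
Both squares are cartesian. They are Tor-independent because $X\to S$ and
$X'\to S'$ are flat. The pull-backs of $P_0$ to $\Gamma$ and to
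$\Gamma_0\times V$ are coherent sheaves, again by flatness. They define
integral functors
$$
\Phi\colon D^b(X)\to D^b(X'),\qquad
\Phi_0\colon D^b(S\times V)\to D^b(S'\times V).
$$
The kernel of $\Phi_0$ is the exterior product of $P$ with the structure sheaf
of the diagonal of $V$, so $\Phi_0$ is an equivalence. Base change and the
projection formula give
$$
\nu'_*\Phi\cong\Phi_0\nu_*,\qquad \Phi\nu^*\cong\nu'^*\Phi_0 .
$$
Let $\Psi$ be the right adjoint of $\Phi$. The second formula gives
$\nu_*\Psi\cong\Phi_0^{-1}\nu'_*$, and then the first gives
$\nu_*\Psi\Phi\cong\nu_*$. As $\nu$ is finite, $\Psi\Phi(\mc O_x)$ is a sheaf
of length one for each $x\in X$. The adjunction morphism
$\mc O_x\to\Psi\Phi(\mc O_x)$ is non-zero, since $\Phi(\mc O_x)\neq0$. So it
is an isomorphism. The sheaves $\mc O_x$ form a spanning class, and therefore
$\Phi$ is fully faithful \cite[Proposition 1.49]{Hu06}. Finally,
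$\nu_*\Psi\cong\Phi_0^{-1}\nu'_*$ shows that $\Psi$ kills no non-zero object.
Hence $\Phi$ is an equivalence.
\end{proof}

\subsection{The double covers}\label{sub:construction}

Fix $n$ and $\kappa$ as in Theorem \ref{thm:main}, and put
$$
Z=\PP^{\kappa-1}\times\PP^{n-1-\kappa},\qquad A=\mc O_Z(1,0),\qquad
M=A\otimes\omega_Z^{-1}.
$$
Here $\PP^0$ is a point. Then $d:=\dim Z=n-2$ is positive, $A$ is globally
generated of Iitaka dimension $\kappa-1$, and $M$ is very ample.

Let $f$ be a section of $\mc O(1)\boxtimes M^2$ on $\PP^1\times Z$ whose zero
divisor $\Theta$ is smooth. Write $\Theta_t\subset Z$ for the fibers of
$\Theta\to\PP^1$, and $\Sigma$ for its set of critical values. We assume
\begin{equation}\label{eq:admissible}
\Sigma\cap\bigl(\Delta(\pi_0)\cup\{s\}\bigr)=\emptyset ,
\end{equation}
which holds for general $f$.

Let $m=2r\ge4$, $S=S_{s,\xi}$ and $W=S\times Z$. By \eqref{eq:admissible}, the
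pull-back $D\subset W$ of $\Theta$ is smooth. It belongs to $|L^2|$, where
$$
L=\mc O_S(rE)\boxtimes M .
$$
We define $\nu\colon X=X_{s,\xi}\to W$ to be the corresponding double cover.
Its equation is
$$
y^2=f/\ell_s ,
$$
where $\ell_s\in H^0(\PP^1,\mc O(1))$ is the linear form $t-s$. Equivalently,
$X=S\times_{\mc P}\mc Y$, where $\mc Y$ is the double cover of $\mc P\times Z$
given by $\mc O_{\mc P}(r)\boxtimes M$ and $f$.

The fiber of $X\to\PP^1$ over $s$ is $mG$, where $G=\nu^{-1}(E\times Z)$.
Let $\widetilde E\to E$ be the \'etale double cover defined by $\mc N^r$, and
let $\widetilde Z\to Z$ be the double cover branched along $\Theta_s$. Then
\begin{equation}\label{eq:G}
G=(\widetilde E\times\widetilde Z)/(\Z/2\Z),
\end{equation}
where the group acts by both covering involutions. In particular $G$ is smooth
and irreducible.

Finally, take $U=\C\setminus(\Delta(\pi_0)\cup\Sigma)$ in \S\ref{sub:family}.
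The same equation defines a double cover $\mc X$ of $\mc S\times Z$. It is a
smooth projective family over $\DD$, with fibers
$X_\tau:=X_{s(\tau),\xi(\tau)}$.

\subsection{Proof of Theorem \ref{thm:main}}

We keep the notation of \S\ref{sub:construction}.

\begin{lem}\label{lem:invariant}
The variety $X$ is simply connected and minimal, $\kappa(X)=\kappa$, and
$h^q(\mc O_X)=0$ for $0<q<n$. Moreover
\begin{equation}\label{eq:canonical}
\omega_X=A\otimes\mc O_X((r-1)G),\qquad H^0(X,\omega_X)=u^{r-1}H^0(Z,A).
\end{equation}
\end{lem}

\begin{proof}
We have $\omega_X=\nu^*(\omega_W\otimes L)$ and
$\nu_*\mc O_X=\mc O_W\oplus L^{-1}$. With Lemma \ref{lem:halphen}(iii), this
gives \eqref{eq:canonical}. Since $r\ge2$, the bundle
$\mc O_S((r-1)E)\boxtimes A$ is semiample of Iitaka dimension $\kappa$, and so
is $\omega_X$. The cohomology of $\mc O_S(-rE)$ lies in degree $2$ and that of
$M^{-1}$ in degree $d$. Hence $h^q(\mc O_X)=0$ for $0<q<n$.

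Consider the projection $X\to Z$. Its fibers are reduced outside the base
locus of the pencil $\{\Theta_t\}$. That locus has codimension at least two,
as $\Theta$ is irreducible. By Nori's lemma \cite[Lemma 1.5]{No83}, the
fundamental group of a general fiber surjects onto the kernel of
$\pi_1(X)\to\pi_1(Z)=1$. A general fiber is the normalized pull-back of $S$
under a double cover $\PP^1\to\PP^1$ branched at $s$ and at a general point.
It is an elliptic surface over $\PP^1$ with positive Euler number and a single
multiple fiber, so it is simply connected \cite[Chapter II]{FM94}.
\end{proof}

\begin{lem}\label{lem:birational}
If $X_{s,\xi}$ and $X_{s,k\xi}$ are birational, where $(k,m)=1$, then
$S_{s,\xi}\cong S_{s,k\xi}$.
\end{lem}

\begin{proof}
A birational map between smooth minimal varieties is an isomorphism in
codimension one. So it preserves the fixed part of the canonical system, which
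is $(r-1)G$ by \eqref{eq:canonical}. Hence it preserves the pencil $|mG|$, and
lies over some $\delta\in\Aut\PP^1$ with $\delta(s)=s$.

The generic fiber of $X\to\PP^1$ is $S_\eta\times Y_\eta$, where $Y_\eta$ is
the double cover $y^2=f/\ell_s$ of $Z\times\eta$. As $s\notin\Sigma$, the
local monodromy of $Y_\eta$ at $s$ is the covering involution. It acts on
$H^1(Y_t,\Q)$ by $-1$, because $H^1(Z,\Q)=0$. On the other hand
$\delta^*B_\eta$ has good reduction at $s$. Thus
$\Hom(\Alb Y_\eta,\delta^*B_\eta)=0$, and Lemma \ref{lem:cancel} applies.
\end{proof}

We will use the eigenspace decomposition (see \cite[\S 4]{Pa91})
\begin{equation}\label{eq:tangent}
(\nu_*T_X)^+=T_W(-\log D),\qquad(\nu_*T_X)^-=T_W\otimes L^{-1}.
\end{equation}

\begin{lem}\label{lem:torelli}
We have $H^0(X,T_X)=0$, and the map \eqref{eq:IT} is injective.
\end{lem}

\begin{proof}
\emph{Step 1.} We show that $H^0(X,T_X\otimes A^2)=0$. This implies
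$H^0(X,T_X)=0$.

The anti-invariant part vanishes by \eqref{eq:tangent}, since neither
$T_S(-rE)$ nor $\mc O_S(-rE)$ has a non-zero section. As $H^0(S,T_S)=0$, an
invariant section is an element of $H^0(Z,T_Z\otimes A^2)$ tangent to $D$. For
general $t$, it is then a section of
$$
T_Z(-\log\Theta_t)\otimes A^2
\cong\Omega_Z^{d-1}(\log\Theta_t)\otimes\omega_Z^{-1}\otimes M^{-2}\otimes A^2
=\Omega_Z^{d-1}(\log\Theta_t)\otimes\omega_Z .
$$
By the residue sequence, this sheaf is an extension of
$\Omega^{d-2}_{\Theta_t}\otimes\omega_Z$ (which is zero if $d=1$) by
$\Omega_Z^{d-1}\otimes\omega_Z$. Since $\omega_Z^{-1}$ is ample, neither has a
non-zero section, by Akizuki--Nakano vanishing.

\emph{Step 2.} We use a Koszul complex, as in \cite{LWP77,Gr85}. As $A$ is
globally generated, the sequence
$$
0\to T_X\to H^0(Z,A)^*\otimes T_X\otimes A\to
\textstyle\bigwedge^2H^0(Z,A)^*\otimes T_X\otimes A^2
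$$
is exact. By Step 1, the cokernel of the first map has no non-zero sections.
Hence
$$
H^1(X,T_X)\to\Hom\bigl(H^0(Z,A),H^1(X,T_X\otimes A)\bigr)
$$
is injective.

\emph{Step 3.} By \eqref{eq:canonical}, it remains to prove that
$$
u^{r-1}\colon H^1(X,T_X\otimes A)\to H^1(X,T_X\otimes A((r-1)G))
$$
is injective. Multiplying by $u$ one factor at a time, we see that it suffices
to show
$$
H^0(G,T_X|_G\otimes A\otimes\mc N^j)=0\qquad(1\le j\le r-1).
$$
The bundle $T_X|_G$ has a filtration with quotients $T_{G/E}$, $\mc O_G$ and
$\mc N$. Under \eqref{eq:G}, the bundle $T_{G/E}\otimes A\otimes\mc N^j$ pulls
back to $\mc N^j\boxtimes(T_{\widetilde Z}\otimes A)$. It has no non-zero
sections, because $\mc N^j$ remains non-trivial on $\widetilde E$ for $0<j<r$.
The other two quotients give bundles $A\otimes\mc N^i$ with $1\le i\le r$. The
direct image of such a bundle on $E\times Z$ is
$$
(\mc N^i\boxtimes A)\oplus(\mc N^{i-r}\boxtimes\omega_Z),
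$$
which has no non-zero sections either.
\end{proof}

We turn to the Hodge structures. The invariant part
$H^*(X,\Q)^+=H^*(S\times Z,\Q)$ consists of classes of type $(p,p)$. To
describe the anti-invariant part, let $s$ vary in $U$ and put
$$
Q_s=(\PP^1\times Z)\setminus\bigl(\Theta\cup(\{s\}\times Z)\bigr).
$$
This is a smooth affine variety of dimension $n-1$. Let
$\pr\colon Q_s\to\PP^1$ be the projection, and let $\chi_s$ be the rank one
local system on $Q_s$ attached to the double cover $y^2=f/\ell_s$. Define
$$
R^b=R^b\pi_{0*}\Q,\qquad \mc F^b_s=\pr^*R^b\otimes\chi_s,\qquad
\HH^b_s=H^{n-1}_c(Q_s,\mc F^b_s).
$$
We have $R^0\cong R^2\cong\Q$, and $R^1$ is the direct image of its
restriction to $\PP^1\setminus\Delta(\pi_0)$. So $\mc F^b_s[n-1]$ is the
intersection complex of a polarizable variation of Hodge structure, and
$\HH^b_s$ carries a mixed Hodge structure \cite{Sa90}. Note that $\HH^b_s$
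involves neither $\xi$ nor $m$.

\begin{lem}\label{lem:hodge}
The spaces $\HH_s^b$ form a local system $\HH^b$ on $U$. For all $b\in\Z$, the
maps \eqref{eq:glue} induce isomorphisms of Hodge structures
$$
H^{n-1+b}(X_\tau,\Q)^-\cong H_c^{n-1+b}(X_\tau\setminus G,\Q)^-
\cong\HH^b_{s(\tau)},
$$
compatible with parallel transport in $\tau$.
\end{lem}

\begin{proof}
By \eqref{eq:G}, the covering involution of $G$ is induced by a translation of
$\widetilde E$, so it is homotopic to the identity. Thus $H^*(G,\Q)^-=0$,
which gives the first isomorphism.

Write $s=s(\tau)$, and let $\rho\colon S_\tau\times_{\PP^1}Q_s\to Q_s$ be the
projection. The ramification divisor has no anti-invariant cohomology, so
$$
H_c^*(X_\tau\setminus G,\Q)^-=H^*_c(S_\tau\times_{\PP^1}Q_s,\rho^*\chi_s).
$$
The map \eqref{eq:glue} identifies $R^b\rho_*\rho^*\chi_s$ with $\mc F^b_s$.
It is holomorphic on fibers, so it identifies the variations of Hodge
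structure over the smooth locus, and hence the Hodge modules extending them.
The sheaves $\mc F^b_s[n-1]$ are perverse. Therefore the Leray spectral
sequence
$$
H^a_c(Q_s,\mc F^b_s)\Rightarrow H_c^{a+b}(X_\tau\setminus G,\Q)^-
$$
agrees up to a shift with the perverse one, and it is a spectral sequence of
mixed Hodge structures \cite{Sa90}.

By Artin's vanishing theorem, $H^a_c(Q_s,\mc F^b_s)=0$ for $a<n-1$, and
$H^a(Q_s,\mc F^b_s)=0$ for $a>n-1$. By \eqref{eq:admissible}, the divisors
$\Theta$, $\{s\}\times Z$ and $\{a_i\}\times Z$ have normal crossings. So near
any boundary point of $Q_s$ in $\PP^1\times Z$, the sheaf $\mc F^b_s$ is an
exterior product, one of whose factors is the local system with monodromy $-1$
on a punctured disc. That factor has no cohomology. Hence the extension of
$\mc F^b_s$ by zero coincides with its derived direct image, and
$H^a_c(Q_s,\mc F^b_s)=H^a(Q_s,\mc F^b_s)$. Only the terms with $a=n-1$ can
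therefore be non-zero, which gives the second isomorphism.

The $\HH^b_s$ are the stalks of a higher direct image with compact supports on
$U$. As \eqref{eq:glue} is defined over $\DD$, the isomorphisms above are the
stalks of an isomorphism of sheaves on $\DD$. This proves the remaining
assertions.
\end{proof}

The local system $\HH^b$ is a middle convolution in the sense of Katz
\cite{Kz96}, and the next lemma is an instance of his description of its local
monodromy. We give a direct proof.

\begin{lem}\label{lem:monodromy}
The group $\Pi$ acts trivially on $\HH^b_s$.
\end{lem}

\begin{proof}
Let $a=a_i$, and let $\Xi$ be a small closed disc centered at $a$ which
contains no other point of $\Delta(\pi_0)\cup\Sigma$. Let $\Xi'$ be the
closure of its complement in $\PP^1$. We let $s$ turn around $a$ in the
interior of $\Xi$, and show that the square of the monodromy is trivial.

Put $\mc K_s=R\pr_!\chi_s$, so that
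$\HH^b_s=H^{n-1}(\PP^1,R^b\otimes\mc K_s)$. The family of pairs $(Z,\Theta_t)$
is topologically trivial over $\Xi$. Hence
$\mc K_s|_\Xi=C^\bullet\otimes\varepsilon_s$, where $C^\bullet$ is a graded
vector space independent of $s$, and $\varepsilon_s$ is the rank one local
system of $\sqrt{t-s}$, extended by zero at $s$. The monodromy of
$R^b\otimes\varepsilon_s$ along $\partial\Xi$ has $-1$ as its only eigenvalue,
so this sheaf has no cohomology on $\partial\Xi$. By Mayer--Vietoris,
$$
H^*(\PP^1,R^b\otimes\mc K_s)=H^*(\Xi',R^b\otimes\mc K_s)\oplus
\bigl(C^\bullet\otimes H^*(\Xi,R^b\otimes\varepsilon_s)\bigr),
$$
compatibly with the monodromy in $s$.

On $\Xi'$ we have $|s-a|<|t-a|$. So $(t-s)/(t-a)$ has a canonical square root
there, and $\mc K_s|_{\Xi'}$ is canonically independent of $s$. Thus the first
summand has trivial monodromy.

We compute $H^*(\Xi,R^b\otimes\varepsilon_s)$ on the segment from $a$ to $s$.
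It is the cohomology of the two-term complex given by the specialization map
from the stalk $R^b_a$ to a nearby stalk. So it vanishes for $b\ne1$, and it
is one-dimensional for $b=1$. In the latter case the monodromy preserves the
lattice coming from $R^1\pi_{0*}\Z$, and hence is $\pm1$.
\end{proof}

\begin{lem}\label{lem:complete}
Every sufficiently small deformation of $X$ is obtained by the construction of
\S\ref{sub:construction}, with the same $m$, from some data $(B,s,\xi,f)$.
\end{lem}

\begin{proof}
By \eqref{eq:tangent}, $H^1(X,T_X)^-$ is the sum of the groups $H^1$ of
$$
T_S(-rE)\boxtimes M^{-1}\qquad\text{and}\qquad
\mc O_S(-rE)\boxtimes(T_Z\otimes M^{-1}).
$$
The first vanishes because both factors have $H^0=0$, and the second vanishes
by Lemma \ref{lem:halphen}(iii). Since $H^0(X,T_X)=0$, the covering involution
acts on the Kuranishi family. It acts trivially on the tangent space of the
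base, hence on the base itself. So a small deformation $X'$ is a double cover
of a deformation $W'$ of $W$, branched along a smooth divisor $D'$ close
to $D$.

We have $H^1(W,T_W)=H^1(S,T_S)$. Therefore $W'=S'\times Z$, where $S'$ is
obtained by moving the nine points. Line bundles on $W'$ are determined by
their Chern classes, so the cover is defined by $\omega_{S'}^{-r}\boxtimes M$.

For general $z_1,z_2\in Z$, the slices of $D$ over $z_1$ and $z_2$ are
disjoint smooth fibers of $\pi$. The slices of $D'$ are then disjoint smooth
connected members of $|-mK_{S'}|$. By semicontinuity $h^0(-mK_{S'})\le2$. So
$|-mK_{S'}|$ defines an elliptic fibration $\pi'\colon S'\to\PP^1$ which
deforms $\pi$, and $D'$ is the pull-back of a divisor in $\PP^1\times Z$ close
to $\Theta$. The curve $E$ deforms, as the cubic through the nine points, to a
smooth curve $E'\in|-K_{S'}|$, and $mE'$ is a fiber of $\pi'$. The twelve
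nodes persist in distinct fibers, and they account for the Euler number of
$S'$. Now use \S\ref{sub:facts}(a), and note that the smoothness of $\Theta$
and \eqref{eq:admissible} are open conditions.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
Take any data as in \S\ref{sub:construction} with $\varphi(m)\ge6N$, and
consider the fibers $X_{\tau_k}$ given by Lemma \ref{lem:orbit}. Note that
$S_{s,-k\xi}\cong S_{s,k\xi}$ over $\PP^1$, so $X_{\tau_k}\cong X_{s,k\xi}$.
These fibers satisfy (i), (ii) and (iv) by Lemmas \ref{lem:invariant},
\ref{lem:product} and \ref{lem:torelli}. By \eqref{eq:six} and
Lemma \ref{lem:birational}, we can select $N$ of them which satisfy (iii),
starting with $X_{s,\xi}$.

Parallel transport between these fibers commutes with the covering
involutions. It preserves the Hodge structures on the invariant parts, where
all classes have type $(p,p)$. By Lemma \ref{lem:hodge}, on the anti-invariant
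parts it is the action of an element of $\Pi$ on the Hodge structures
$\HH^b_s$. This is the identity by Lemma \ref{lem:monodromy}, and (v) follows.
The data were arbitrary, so Lemma \ref{lem:complete} gives the last assertion
of the theorem.

For (vi), fix $B$, $s$, $f$ and $\lambda$, and let the even integer $m$ vary.
Let $\Lambda_0\subset H^n(X,\Z)_{\free}$ be the orthogonal sum of
$\nu^*H^n(S\times Z,\Z)$ and the image of $H^n_c(X\setminus G,\Z)^-$. It has
finite index by Lemma \ref{lem:hodge}. As a lattice with a Hodge structure,
the first summand is independent of $m$ by Lemma \ref{lem:halphen}(i). So is
the second: by \eqref{eq:glue}, the complex manifold $X\setminus G$ with its
involution is independent of $m$, and the Hodge structure is that of
$\HH^1_s$. There are only finitely many lattices between $\Lambda_0$ and its
dual. Hence one of them, say $\Lambda$, equals $H^n(X,\Z)_{\free}$ for
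infinitely many $m$. Given $N$, we choose such an $m$ with $\varphi(m)\ge6N$.
\qed

\begin{remark}
For $n=3$ we have $Z=\PP^1$, and $\Theta$ is the graph of a map $Z\to\PP^1$ of
degree $2\kappa+2$. Computing Euler characteristics on $Q_s$ gives
$\dim\HH^0_s=2\kappa+2$ and $\dim\HH^1_s=28\kappa+4$. Hence
$$
h^{3,0}(X)=\kappa,\qquad h^{1,1}(X)=2\kappa+13,\qquad h^{2,1}(X)=13\kappa+2 .
$$
For $\kappa=1$ this is the Hodge diamond of \cite[Theorem 1.2]{Ue12}, with
$15$ in place of $19$.
\end{remark}

%=======================================================================
\section{Smooth minimal $3$-folds without multiple fibers}\label{sec:3folds}
%=======================================================================

\subsection{The construction}

Let $S=S_{s,\xi}$, where $\xi$ has any order $m>1$. Take a second surface
$S_1\to\PP^1$ of the kind described in \S\ref{sub:facts}(a), with multiple
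fiber $mE_1$ over the same point $s$. Let $h$ be the pull-back of the class of
a line under a blow-down $S_1\to\PP^2$. Let $\sigma\colon Y\to S_1$ be the
double cover branched along a general member of $|2h|$. Then $Y$ is a blow-up
of a smooth quadric, so it is rational.

The morphism $\psi\colon Y\to\PP^1$ has connected fibers. Its fiber over $s$
is $mC$, where $C=\sigma^*E_1$ is smooth, and its other fibers are reduced. So
$\psi$ lifts to a flat morphism $Y\to\mc P$ which is smooth outside a finite
set. After composing $\psi$ with an automorphism of $\PP^1$ fixing $s$, we may
assume
\begin{equation}\label{eq:disjoint}
\Delta(\psi)\cap\Delta(\pi_0)=\emptyset .
\end{equation}
In this section we put
$$
X=X_\xi:=S_{s,\xi}\times_{\mc P}Y,
$$
and we denote the projection to $Y$ by $p$. Over each point of $\mc P$, one of
the two factors is smooth over $\mc P$. Hence $X$ is a smooth projective
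$3$-fold. The morphism $p$ is a base change of $S\to\mc P$. So it is flat, and
its fibers are smooth curves of genus one or irreducible nodal curves.

\subsection{Proof of Theorem \ref{thm:nomult}}

Let $F\sim mC$ be a general fiber of $\psi$.

\begin{lem}\label{lem:invariant2}
The divisor $K_Y+F$ is ample and free, and $K_X=p^*(K_Y+F)$. Thus $X$ is
minimal, $\kappa(X)=2$, and $p$ is the Iitaka fibration. Moreover $X$ is
simply connected and $h^1(\mc O_X)=h^2(\mc O_X)=0$.
\end{lem}

\begin{proof}
We have $\omega_{\mc P}=\mc O_{\mc P}(-m-1)$, so
$\omega_{S/\mc P}=\mc O(mE)$ and $\omega_{X/Y}=p^*\mc O(F)$. Further,
$K_Y+F=\sigma^*H$ with $H=(m-1)E_1+h$. The fibers of $S_1\to\PP^1$ are
irreducible, so $H$ is ample by Nakai's criterion. The base locus of $|H|$
lies in $E_1$. But $H|_{E_1}$ has degree $3$, and
$H^1(S_1,H-E_1)=H^1(S_1,K_{S_1}+H)=0$. Hence $H$ is free.

By duality $R^1p_*\mc O_X=\mc O_Y(-F)$. As $Y$ is rational and $F$ is smooth
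and connected,
\begin{equation}\label{eq:F}
H^0(Y,\mc O(-F))=H^1(Y,\mc O(-F))=0 .
\end{equation}
The Leray spectral sequence now gives $h^1(\mc O_X)=h^2(\mc O_X)=0$.

By \cite[Lemma 1.5]{No83}, $\pi_1(X)$ is a quotient of the fundamental group
$\Z^2$ of a general fiber of $p$. So it is abelian, and it is a quotient of
the coinvariants of the monodromy on $\Z^2$. Since $\psi$ has connected
fibers, the monodromy group is that of $B$, namely $\SL_2(\Z)$. Its
coinvariants vanish.
\end{proof}

\begin{lem}\label{lem:torelli2}
The map \eqref{eq:IT} is injective.
\end{lem}

\begin{proof}
The morphism $p$ is smooth outside codimension two, so the kernel of
$T_X\to p^*T_Y$ is $\omega_{X/Y}^{-1}$. In the same way, the sheaf of vector
fields on $Y$ which are vertical over $\mc P$ is $\omega_{Y/\mc P}^{-1}$. Such
vector fields lift to the fiber product $X$. Conversely, a local vector field
on $Y$ which lifts to $X$ has zero Kodaira--Spencer class at a general point.
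It is therefore vertical, because the $j$-invariant of $B$ is not constant. We
obtain an exact sequence
$$
0\to\mc O_Y(-F)\to p_*T_X\to\omega_{Y/\mc P}^{-1}\to0 .
$$
The bundle $\omega_{Y/\mc P}=\mc O(K_Y+F+C)$ is ample, as $C$ is nef. By
Kodaira vanishing and \eqref{eq:F}, $H^1(Y,p_*T_X)=0$. So $H^1(X,T_X)$ injects
into $H^0(Y,R^1p_*T_X)$. An element of the kernel of \eqref{eq:IT} thus gives
a section of $R^1p_*T_X$ whose product with every section of $\mc O(K_Y+F)$
vanishes. Since $K_Y+F$ is free, this section is zero.
\end{proof}

\begin{lem}\label{lem:birational2}
If $X_\xi$ and $X_{k\xi}$ are birational, where $(k,m)=1$, then
$S_{s,\xi}\cong S_{s,k\xi}$.
\end{lem}

\begin{proof}
A birational map induces an automorphism $\alpha$ of the common canonical
model $Y$. It preserves the $j$-invariants of the general fibers, that is,
$j_B\circ\psi\circ\alpha=j_B\circ\psi$. By the uniqueness of the Stein
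factorization, $\psi\circ\alpha=\delta\circ\psi$ for some
$\delta\in\Aut\PP^1$. In particular $Y_\eta\cong\delta^*Y_\eta$, and
$$
\Hom(\Alb Y_\eta,\delta^*B_\eta)\cong\Hom(\Alb Y_\eta,B_\eta).
$$
The right hand side is zero, because $\Alb Y_\eta$ has good reduction at $a_1$
by \eqref{eq:disjoint}, while $B_\eta$ does not. Apply Lemma \ref{lem:cancel}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:nomult}.}
Choose $m$ with $\varphi(m)\ge6N$. By \eqref{eq:six} and
Lemma \ref{lem:birational2}, there are $N$ pairwise non-birational $3$-folds
among the $X_{k\xi}$, $k\in(\Z/m\Z)^*$. In view of Lemmas \ref{lem:invariant2}
and \ref{lem:torelli2}, it only remains to prove (iii).

Lemma \ref{lem:product}, with $\mc Y=V=Y$, shows that the $X_{k\xi}$ are
derived equivalent. Derived equivalent smooth projective $3$-folds with
$b_1=0$ have Hodge isometric lattices $H^3(\Z)_{\free}$. This is
\cite[Proposition 2.1]{OR18}, which rests on an argument of Addington.

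Finally, consider the pairs $(\tau,\delta)\in\DD\times\Aut\PP^1$ such that
$\delta(s)=s(\tau)$ and $\delta\circ\psi$ satisfies \eqref{eq:disjoint}. They
form the complement of a proper closed analytic subset in a connected
manifold, so they form a connected manifold. Applying our construction to
$S_\tau$ and $\delta\circ\psi$ gives a smooth proper family over it. This
family contains every $X_{k\xi}$, since the monodromy group $\SL_2(\Z)$ is
transitive on the points of order $m$ of $B_s$.
\qed

\begin{remark}\label{rem:uehara}
Let $\pi'\colon B'\to\PP^1$ be a general rational elliptic surface with a
section, and remove $\Delta(\pi')$ from $U$. The ordinary fiber products
$S_\tau\times_{\PP^1}B'$ are $3$-folds of the kind considered in \cite{Ue12}.
By the Leray spectral sequence,
$$
H^3(S_\tau\times_{\PP^1}B',\Q)\cong
H^1(\PP^1,R^1\pi_{0*}\Q\otimes R^1\pi'_*\Q)
$$
as Hodge structures, so their period map is constant on $\DD$. They do vary in
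moduli, since the multiple fiber of the Iitaka fibration moves relative to the
other singular fibers. Hence infinitesimal Torelli fails for general $\tau$.
For these $3$-folds, the same formula yields the Hodge isometries without any
derived equivalence, a possibility raised in \cite[Remark 3.8]{Ue12}.
\end{remark}

\end{document}
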